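\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[equation]{Remark}
\newtheorem{exemple}[equation]{Example}
\numberwithin{equation}{section}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}

\newcommand{\CM}{\mathbb{C}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\AC}{\mathcal{A}}
\newcommand{\BC}{\mathcal{B}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\GC}{\mathcal{G}}
\newcommand{\KC}{\mathcal{K}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\UC}{\mathcal{U}}
\newcommand{\WC}{\mathcal{W}}
\newcommand{\Srm}{\mathrm{S}}
\newcommand{\Ct}{\tilde{C}}
\newcommand{\e}{\varepsilon}
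\newcommand{\finl}{~$\blacksquare$}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\df}{def}
\newcommand{\boite}[1]{\begin{center}\fbox{\parbox{0.8\textwidth}{#1}}\end{center}}

\begin{document}

\title{Higher Miyaoka inequalities for plane curves with cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an infinite sequence of inequalities between the degree, the class and the number of cusps of a plane curve. Its first two terms are Pl\"ucker's inequality and the orbifold Bogomolov--Miyaoka--Yau inequality. The later terms improve on both when the class is small, and give the right order of magnitude for the number of cusps.
\end{abstract}

\maketitle

Which numbers of nodes and cusps can a complex plane curve of degree $d$ have? For large $d$, the main known restrictions come from Pl\"ucker's formulas, from the spectrum~\cite{Var}, and from inequalities of Miyaoka type~\cite{Miy},~\cite{Iv},~\cite{Sak}, the most precise of which is due to Langer~\cite{Lan} (see~\cite{GrSh} for a survey).

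In~\cite{Bon}, Bonnaf\'e obtained from complex reflection groups some curves and surfaces which come close to the bounds of Miyaoka type. One may ask whether these bounds describe what really happens in large degree. For plane curves with nodes and cusps, we show that they do not. Let $C$ be an irreducible plane curve of degree $d$ and class $d^*$, with $\kappa$ cusps and arbitrary other singularities.

\begin{itemize}
\item[(a)] If $d\le d^*$, then for every integer $b\ge 0$ such that $3bd^*\le\kappa$,
$$3(\kappa-2bd^*)^2\ \le\ \kappa\Bigl(\frac{2d^2}{(b+1)(b+2)}-d-d^*\Bigr)$$
(Theorem~\ref{theo:main}). For curves with only nodes and cusps, $b=0$ is Pl\"ucker's inequality and $b=1$ is Langer's. To our knowledge, the inequalities with $b\ge 2$ are new.

\item[(b)] Pl\"ucker's and Langer's inequalities define a region for the limits of $(d^*/d^2,\kappa/d^2)$. The part of its boundary where the class is smallest is not attained for any cusp density in $(0,\,0.18]$ (Corollary~\ref{coro:limit} and Remark~\ref{rem:langer}). For comparison, Langer's inequality allows cusp densities up to $0.3091\ldots$

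\item[(c)] The inequalities~(a) imply $3\kappa^3\le 128\,(dd^*)^2$, whereas Langer's allows $\kappa\sim d^2/9$ even when $d^*=d$. This is optimal up to a constant in the whole range $d\le d^*\le d^2$: we construct curves with $72\,\kappa^3\ge (dd^*)^2$ (Example~\ref{ex:horn}).
\end{itemize}

We should also say what is not achieved. We do not improve Langer's bound for curves whose \emph{only} singularities are cusps, nor Miyaoka's bounds for surfaces. The curves in~(c) have singularities other than nodes and cusps.

The proof follows Simpson's approach to the Miyaoka--Yau inequality~\cite{Sim}, with a weight along the curve as in~\cite{Lan} and~\cite{Pan}. We replace the Higgs bundle $\OC\oplus T$ by $\OC\oplus T\oplus\cdots\oplus\Srm^bT$. It can only be destabilized by a first order differential equation of small degree satisfied by $C$, and such an equation forces $C$ to have few cusps. The exponents in~(c) are those of the Szemer\'edi--Trotter theorem~\cite{SzTr}. Polynomials in a point and a slope are also the main tool in Lewko's recent algebraic proof of that theorem~\cite{Lew} (see also~\cite{MiXi}), which influenced this work. The examples combine the Horn--Kapranov parametrization~\cite{Kap} with the classical pull-back by a Kummer covering, used for instance in~\cite{Bon}.

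\section{Notation, preliminaries}

We write $\Pb=\Pb^2(\CM)$, and $T$, $\Omega$ for its tangent and cotangent bundles.

\boite{{\bf Hypothesis.} \emph{Throughout, $C\subset\Pb$ is an irreducible curve of degree $d\ge 2$. Its class $d^*$ is the degree of the dual curve.}}

\subsection{Cusps and class}
By a \emph{cusp} we mean a branch of $C$ with parametrization $(t^2,t^3)$ in suitable analytic coordinates. Other branches may pass through the same point. We denote by $\kappa$ the number of cusps.

Let $\nu:\Ct\to\Pb$ be the normalization of $C$. The tangent lines define an exact sequence of vector bundles $0\to L\to\nu^*T\to N\to 0$. As $N^\vee\otimes\nu^*\OC(1)$ is the pull-back of $\OC(-1)$ by the Gauss map, we have
\begin{equation}\label{eq:degrees}
\deg N=d+d^*\qquad\text{and}\qquad \deg L=2d-d^*.
\end{equation}
Pl\"ucker's formula reads $d(d-1)-d^*=\sum_o(2\delta_o+m_o-r_o)$, where $\delta_o$, $m_o$, $r_o$ are the delta invariant, the multiplicity and the number of branches at the singular point $o$. Hence
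\begin{equation}\label{eq:plucker}
3\kappa+d+d^*\le d^2.
\end{equation}

\subsection{Simpson's Theorem}
A \emph{Higgs sheaf} on a smooth projective surface $Y$ is a torsion-free coherent sheaf $\FC$ with a morphism $\theta:\FC\to\FC\otimes\Omega_Y$ such that $\theta\wedge\theta=0$. Slope stability and semistability are tested on $\theta$-invariant subsheaves. If $\FC$ has rank $\rho$ and is stable for an ample class, then
\begin{equation}\label{eq:simpson}
2\ch_2(\FC)\le c_1(\FC)^2/\rho.
\end{equation}
For locally free $\FC$, this is~\cite[Theorem~1 and Proposition~3.4]{Sim}. The general case follows by passing to the double dual, which does not decrease $\ch_2$. We need the following standard variant.

\begin{lem}\label{lem:nef}
Let $H$ be a nef divisor with $H^2>0$. If a Higgs sheaf $\FC$ of rank $\rho$ is $H$-semistable, then $2\ch_2(\FC)\le (c_1(\FC)\cdot H)^2/(\rho H^2)$.
\end{lem}

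\begin{proof}
Let $\mu$ be the $H$-slope of $\FC$. Fix an ample divisor $A$ and set $H_\e=H+\e A$, with $\e>0$ rational. Refine the Harder--Narasimhan filtration for $H_\e$ into a filtration whose quotients are stable Higgs sheaves, of ranks $\rho_i$ and slopes $\mu_i$. The $A$-slopes of the subsheaves of $\FC$ are bounded above, so $\mu_i\le\mu+O(\e)$. Since $\sum\rho_i\mu_i=\rho\mu+O(\e)$, we get $\mu_i=\mu+O(\e)$ for all $i$. By~\eqref{eq:simpson} and the Hodge index theorem, $2\ch_2(\FC)\le\sum\rho_i\mu_i^2/H_\e^2$. Now let $\e\to 0$.
\end{proof}

\subsection{Lattices}
Let $\psi:Y\to\Pb$ be a surjective morphism, let $U$ be an analytic neighbourhood of a point $o$, and let $\FC$ be a free sheaf of finite rank on $\psi^{-1}(U)$. A \emph{lattice} is a coherent sheaf of meromorphic sections of $\FC$ which contains $\FC$. A sheaf or a divisor is \emph{exceptional} if it is supported on $\psi^{-1}(o)$. An exceptional sheaf extends by zero to $Y$, so its $\ch_2$ is defined.

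\begin{lem}\label{lem:sum}
\begin{itemize}
\item[(a)] If $\BC$ is a lattice and $\BC/\FC$ is exceptional, then $\ch_2(\BC/\FC)\le 0$.
\item[(b)] Let $\AC_i\subset\BC_i$ be finitely many pairs of lattices. Assume that the $\BC_i/\AC_i$ are exceptional and that the $\AC_i/\FC$ have disjoint supports. Then
$$\ch_2\Bigl(\sum\BC_i\Big/\sum\AC_i\Bigr)\ \ge\ \sum\ch_2(\BC_i/\AC_i).$$
\end{itemize}
\end{lem}

\begin{proof}
(a) A basis of $\FC$ induces a filtration of $\BC/\FC$ with quotients $\mathcal{I}/\OC$, where $\mathcal{I}$ has finite colength in $\OC(A)$ for some effective exceptional divisor $A$. We have $\ch_2(\mathcal{I}/\OC)\le A^2/2$, and $A^2\le 0$ by the Hodge index theorem.

(b) Let $\KC$ be the kernel of $\bigoplus\BC_i/\FC\to(\sum\BC_i)/\FC$. This map is injective on $\bigoplus\AC_i/\FC$, so there is an exact sequence
$$0\to\KC\to\bigoplus\BC_i/\AC_i\to\sum\BC_i\Big/\sum\AC_i\to 0.$$
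Moreover, $\KC$ has a filtration with quotients $(\BC_i\cap\sum_{j<i}\BC_j)/\FC$, for $i\ge 2$. These are exceptional, so $\ch_2(\KC)\le 0$ by~(a).
\end{proof}

\section{Statements and strategy}

For $b\ge 0$, we set $\rho_b=(b+1)(b+2)/2$.

\begin{theo}\label{theo:main}
Assume that $d\le d^*$. Then:
\begin{itemize}
\item[(a)] For every integer $b\ge 0$ such that $3bd^*\le\kappa$, we have
$$3(\kappa-2bd^*)^2\le\kappa\,\bigl(d^2/\rho_b-d-d^*\bigr).$$
\item[(b)] We have $3\kappa^3\le 128\,(dd^*)^2$.
\end{itemize}
\end{theo}

One of $C$ and its dual always satisfies the assumption. The theorem is a consequence of the next statement, which is proved in Sections~\ref{sec:webs}--\ref{sec:stability}.

\begin{prop}\label{prop:key}
Let $c=\max(d,d^*)$. Let $b\ge 1$ be an integer and let $\alpha\in[1/6,1/2]$ be a rational number such that $b\rho_b\le\alpha d$. Then
\begin{equation}\label{eq:key}
\Bigl(\alpha-\frac1{12}\Bigr)\kappa+\alpha^2(d+c)\ \le\ 2\alpha bc+\frac{\alpha^2d^2}{\rho_b}.
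\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Here $c=d^*$. We first show by induction that~\eqref{eq:key} holds for all $b\ge 0$. For $b=0$, it follows from~\eqref{eq:plucker}, because $\alpha-1/12\le 3\alpha^2$. Let $b\ge 1$. If $b\rho_b\le\alpha d$, apply Proposition~\ref{prop:key}. Otherwise, passing from $b-1$ to $b$ increases the right-hand side by
$$2\alpha\Bigl(d^*-\frac{\alpha d^2}{b\rho_b}\Bigr)\ \ge\ 2\alpha(d^*-d)\ \ge\ 0,$$
and the induction hypothesis applies.

(a) We may assume that $\kappa>0$. Inequality~\eqref{eq:key} reads
$$\alpha^2(d^2/\rho_b-d-d^*)\ \ge\ \alpha(\kappa-2bd^*)-\kappa/12.$$
Take $\alpha=\kappa/(6(\kappa-2bd^*))$, which lies in $[1/6,1/2]$ since $3bd^*\le\kappa$. The right-hand side becomes $\kappa/12$, and~(a) follows.

(b) Take $b=\lfloor\kappa/(4d^*)\rfloor$ in~(a). Then $\kappa-2bd^*\ge\kappa/2$ and $\rho_b\ge\kappa^2/(32d^{*2})$, which gives the result.
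\end{proof}

\begin{coro}\label{coro:limit}
Consider a sequence of irreducible plane curves such that $d\to\infty$, $d^*/d^2\to u$ and $\kappa/d^2\to k$. Then $3k^3\le 128u^2$, and
$$3(k-2bu)^2\le k(1/\rho_b-u)\qquad\text{whenever } b\ge 0 \text{ and } 3bu\le k.$$
In particular, $u=0$ forces $k=0$.
\end{coro}

\begin{proof}
Passing to the limit in~\eqref{eq:plucker} and in Proposition~\ref{prop:key} gives
$$(\alpha-1/12)k+\alpha^2u\le 2\alpha bu+\alpha^2/\rho_b$$
for all $b\ge 0$ and, by continuity, all real $\alpha\in[1/6,1/2]$. If $u=0$, let $b\to\infty$. If $u>0$, choose $\alpha$ and $b$ as in the previous proof.
\end{proof}

To prove Proposition~\ref{prop:key}, we construct a Higgs sheaf of rank $\rho_b$ on a covering of $\Pb$. If it is semistable, Lemma~\ref{lem:nef} gives~\eqref{eq:key}. If not, $C$ satisfies a differential equation of small degree, and the next section gives~\eqref{eq:key} directly.

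\section{Differential equations satisfied by the curve}\label{sec:webs}

The bundle $T$ is stable of slope $3/2$, and tensor products of slope semistable bundles are semistable~\cite[Theorem~3.1.4]{HuLe}. So any non-zero saturated subsheaf $\UC\subset\Srm^pT$ satisfies
$$\df(\UC):=3p/2-\mu(\UC)\ \ge\ 0,$$
where $\mu$ denotes the slope. Such a subsheaf is locally free, and is a subbundle outside a finite set. We view its sections as binary forms of degree $p$ on $\Omega$. We say that $\UC$ is \emph{tangent to $C$} if the map $\nu^*\UC\to N^p$ is zero, that is, if these forms vanish on the conormal vectors of $C$.

\begin{lem}\label{lem:webs}
Let $\UC\subset\Srm^pT$ be non-zero, saturated, semistable and tangent to $C$. Then
$$d\le 2p\df(\UC)\qquad\text{or}\qquad \kappa\le d\df(\UC)+p\,|d^*-d/2|.$$
\end{lem}

\begin{proof}
The generic fibre of $\UC$ is a space of binary forms over $\CM(\Pb)$. Their greatest common divisor, of degree $l$ say, spans a saturated line subsheaf $\PC\subset\Srm^lT$. The cofactors span a saturated subsheaf $\UC'\subset\Srm^mT$, with $m=p-l$. Multiplication by a non-zero form is injective, so $\PC\otimes\UC'\to\UC$ is an isomorphism outside a finite set. Hence $\UC'$ is semistable and
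$$\df(\UC)=\df(\PC)+\df(\UC'),$$
both terms being non-negative. As $C$ is irreducible, $\UC'$ or $\PC$ is tangent to $C$.

Assume first that $\UC'$ is tangent to $C$. Then $m\ge 1$, and the resultant of two binary forms of degree $m$ defines a morphism
$$\Srm^m\UC'\otimes\Srm^m\UC'\longrightarrow(\det T)^{m^2}=\OC(3m^2).$$
It is non-zero, because two general elements of the generic fibre of $\UC'$ are coprime. It vanishes along $C$, where all the forms have a common root. Its source is semistable, so $2m\,\mu(\UC')\le 3m^2-d$. Thus $d\le 2m\df(\UC')\le 2p\df(\UC)$.

Assume now that $\PC$ is tangent to $C$. Let $i$ be the largest integer such that $\nu^*\PC$ maps into $L^i\cdot\nu^*\Srm^{l-i}T$. Then $1\le i\le l$, and we get a non-zero morphism
$$a:\nu^*\PC\longrightarrow L^i\otimes N^{l-i}.$$
We claim that $a$ vanishes at every cusp. Write the cusp as $(x,y)=(t^2,t^3)$, so that $N^\vee$ is generated by $dy-\frac32t\,dx$. Let $P(x,y;\lambda)$ be the value of a local generator of $\PC$ on the covector $dy-\lambda\,dx$. Then
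$$P(t^2,t^3;\lambda)=\sum_{j\ge i}a_j(t)\,\bigl(\lambda-\tfrac32t\bigr)^j,$$
and $a_i$ is a local expression of $a$. The derivative of the left-hand side with respect to $t$ vanishes at $t=0$. On the right-hand side, the coefficient of $\lambda^{i-1}$ in this derivative is $-\frac32\,i\,a_i(0)$. This proves the claim. Using~\eqref{eq:degrees}, we obtain
$$d\,\mu(\PC)+\kappa\ \le\ i(2d-d^*)+(l-i)(d+d^*)=\tfrac32\,ld+(l-2i)(d^*-d/2).$$
As $|l-2i|\le p$ and $\df(\PC)\le\df(\UC)$, the second inequality follows.
\end{proof}

\section{Construction of a Higgs sheaf}\label{sec:higgs}

\boite{{\bf Hypothesis and notation.} \emph{In this section and the next one, $b$, $c$ and $\alpha$ are as in Proposition~\ref{prop:key}, and $\rho=\rho_b$.}}

Let
$$E=\bigoplus_{p=0}^b(\Srm^pT)(-b)\qquad\text{and}\qquad F=E^\vee=\bigoplus_{p=0}^b(\Srm^p\Omega)(b).$$
By the Euler sequence, $E$ is the graded bundle of a filtration of the trivial bundle $\Srm^b(\OC^3)$. So $E$ and $F$ have rank $\rho$ and trivial Chern classes. The multiplications $T\otimes\Srm^pT\to\Srm^{p+1}T$, for $p<b$, define a Higgs field on $E$. Its transpose $\theta$ on $F$ is given in a local trivialization of $\OC(b)$ by
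\begin{equation}\label{eq:theta}
\theta(\omega^p)=\omega^{p-1}\otimes\omega\qquad(\omega\in\Omega,\ p\ge 1).
\end{equation}
We are going to allow a pole of order $\alpha$ along $C$ for the $b$-th power of a conormal vector.

\subsection{A covering}
Choose a general line at infinity and, for each singular point $o$ of $C$, general affine coordinates $(x_o,y_o)$ centred at $o$. Let $\pi:S\to\Pb$ be a composition of blow-ups above the singular points such that the reduced inverse image $\Delta$ of the union of $C$, the line at infinity and the lines $x_o=0$ has simple normal crossings. We identify $\Ct$ with the strict transform of $C$.

The natural map $N^\vee\to\OC_S(-\Ct)|_{\Ct}$ is an isomorphism above the smooth locus of $C$. For each branch $\gamma$ at a singular point, let $\e_\gamma$ be its order of vanishing at the corresponding point of $\Ct$. Then
\begin{equation}\label{eq:self}
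\Ct^2=d+d^*-\sum_\gamma\e_\gamma.
\end{equation}

Fix a sufficiently divisible integer $e$. By Kawamata's covering theorem~\cite[Theorem~1-1-1]{KMM}, there is a finite Galois covering $\varphi:Y\to S$, with $Y$ smooth and connected, such that $\varphi^*\Delta$ is divisible by $e$ as a divisor. Adjoining $e$-th roots of the functions $x_o$ gives an \'etale covering of $Y$ which is still Galois over $S$. So we may assume that these roots lie in $\CM(Y)$. We set
$$n=\deg\varphi,\qquad\psi=\pi\circ\varphi,\qquad H=\psi^*\OC(1),\qquad\FC=\psi^*F,\qquad D=\alpha\,\varphi^*\Ct.$$
Composing with $\psi^*\Omega\to\Omega_Y$ makes $\FC$ a Higgs bundle on $Y$. We will use the following fact, which is checked at a general point of each component of $G$.
\begin{equation}\label{eq:dh}
\parbox{0.8\textwidth}{\emph{Let $h\ne 0$ be a holomorphic function on an open subset of $Y$, and let $G$ be an effective integral divisor with $G\le\lambda\dv(h)$ for some $\lambda<1$. Then $dh$ is a section of $\Omega_Y(-G)$.}}
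\end{equation}

\subsection{Modification along the curve}
The line bundle $M=N^{-b}\otimes\nu^*\OC(b)$ is a subbundle of $\nu^*F$, of degree $-bd^*$. Since $D$ is a subscheme of $\varphi^*\Ct$, it pulls back to a subbundle of $\FC|_D$. Let $\FC_0\subset\FC(D)$ be the inverse image of $\varphi^*M\otimes\OC_D(D)$. Locally, $\FC_0=\FC+\OC(D)\,\omega^b$, where $\omega$ lifts a generator of $N^\vee$. From $\FC_0/\FC=\varphi^*M\otimes\OC_D(D)$, we get
\begin{equation}\label{eq:f0}
c_1(\FC_0)\cdot H=n\alpha d\qquad\text{and}\qquad 2\ch_2(\FC_0)=n\,(\alpha^2\Ct^2-2\alpha bd^*).
\end{equation}
Above a smooth point of $C$, we may take for $\omega$ the differential of an equation of $C$. So $\theta$ is regular on $\FC_0$ there, by~\eqref{eq:theta} and~\eqref{eq:dh}.

We now enlarge $\FC_0$ above a small neighbourhood $U$ of a singular point $o$, one branch $\gamma$ at a time. We write $\tilde\gamma\subset S$ for the strict transform of $\gamma$, and $\Gamma=\varphi^*\tilde\gamma$.

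\subsection{Branches which are not cusps}\label{sub:other}
Here $\gamma$ may be smooth or singular. In the coordinates $(x,y)=(x_o,y_o)$, it has a primitive parametrization $x=t^m$, $y=\eta(t)$, and the slope $\xi(t)=\eta'(t)/(mt^{m-1})$ is holomorphic. Let $t_1,\dots,t_m$ be the $m$-th roots of $x$ on $\psi^{-1}(U)$, and set
$$f_j=y-\eta(t_j)\qquad\text{and}\qquad\omega_j=dy-\xi(t_j)\,dx.$$
Then $\omega_j$ is a nowhere vanishing section of $\psi^*\Omega$, whose image in $\Omega_Y$ is $df_j$. The product of the $f_j$ is an equation of $\gamma$. So $\dv(f_j)=\Gamma_j+A_j$, with $A_j$ effective and exceptional and $\sum\Gamma_j=\Gamma$. These divisors are divisible by $e/m$, since $f_j$ is defined on the normalized covering $t^m=x$ of $S$, whose ramification indices divide $m$. We define
$$\AC_j=\FC+\OC(\alpha\Gamma_j)\,\omega_j^b\ \subset\ \BC_j=\FC+\OC(\alpha\dv(f_j))\,\omega_j^b.$$

\begin{lem}\label{lem:other}
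The $\Gamma_j$ are disjoint, and $\AC_j=\FC_0$ near $\Gamma_j$. Moreover, $\theta(\BC_j)\subset\FC\otimes\Omega_Y$ and
$$\sum_j2\ch_2(\BC_j/\AC_j)=n\alpha^2\e_\gamma.$$
\end{lem}

\begin{proof}
Near $\tilde\gamma$, choose coordinates $(z,f)$ on $S$ such that $z$ defines the exceptional divisor and $f$ defines $\tilde\gamma$. There $x$ is $z^m$ times a unit, so it has an $m$-th root $\tau$ which restricts to $t$ on $\tilde\gamma$. The inverse image of this neighbourhood in $Y$ is the disjoint union of open subsets $V_j$ such that $t_j=\tau$ on $V_j$. As the parametrization is primitive, $\Gamma_j$ is the part of $\Gamma$ lying in $V_j$. This gives the first two assertions. The third follows from~\eqref{eq:theta} and~\eqref{eq:dh}.

The function $y-\eta(\tau)$ vanishes on $\tilde\gamma$ and divides an equation of $\gamma$, so it is $z^\e f$ times a unit. Its differential is the image of $dy-\xi(\tau)dx$, which restricts to a generator of $N^\vee$. Hence $\e=\e_\gamma$ and $\sum A_j\cdot\Gamma_j=n\e_\gamma$. Finally, $\BC_j/\AC_j\simeq\OC_{\alpha A_j}(\alpha\dv(f_j))$ and $A_j\cdot\dv(f_j)=0$. Therefore $2\ch_2(\BC_j/\AC_j)=-\alpha^2A_j^2=\alpha^2A_j\cdot\Gamma_j$.
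\end{proof}

\subsection{Cusps}\label{sub:cusp}
Now choose analytic coordinates on $U$ in which $\gamma$ is $y^2=x^3$. Above $U$, the surface $S$ dominates the minimal embedded resolution $S_\gamma$ of $\gamma$. The latter has three exceptional curves $E_1$, $E_2$, $E_3$, along which $(x,y)$ has orders $(1,1)$, $(1,2)$, $(2,3)$. Let $Z$ be the pull-back to $Y$ of $\frac13E_1+\frac12E_2+E_3$. Then
\begin{equation}\label{eq:z}
Z^2=-n/6,\qquad Z\cdot\Gamma=n,\qquad\dv(x)\ge 2Z,\qquad\dv(y)\ge 3Z.
\end{equation}
Near the strict transform of $\gamma$, the surface $S_\gamma$ has coordinates $(z,w)$ with $x=wz^2$ and $y=wz^3$. There $E_3$ is $z=0$, and the strict transform is $w=1$. The pull-back of this strict transform to $Y$ is $\Gamma+A$, where $A$ is effective and contracted in $S_\gamma$. The covector $\omega=dy-\frac32z\,dx$ restricts to a generator of $N^\vee$, and its image as a differential form is
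\begin{equation}\label{eq:omega}
-\tfrac12\,z^3\,d(w-1).
\end{equation}
It follows that
\begin{equation}\label{eq:a}
-A^2=A\cdot\Gamma=n(\e_\gamma-3).
\end{equation}

Set $\beta=3\alpha+\frac12$, so that $1\le\beta\le 2$, and let
$$\GC=\FC+\OC(\beta Z)\,dy^b+\OC((\beta-1)Z)\,dx\,dy^{b-1}.$$
The coefficient of $dx^jdy^{b-j}$ in $\omega^b$ is a constant multiple of $z^j$. Since $\beta\le 2$, the sheaf $\OC(\beta Z)\,\omega^b$ is a subbundle of $\GC$ near $\Gamma+A$. So we may define lattices $\AC\subset\AC'\subset\BC$ by the following formulas near $\Gamma+A$, omitting the last summands elsewhere:
\begin{align*}
\AC&=\FC+\OC(\alpha\Gamma)\,\omega^b,\\
\AC'&=\GC+\OC(\beta Z+\alpha\Gamma)\,\omega^b,\\
\BC&=\GC+\OC(\beta Z+\alpha\Gamma+\alpha A)\,\omega^b.
\end{align*}
Note that $\AC=\FC_0$ near $\Gamma$.

\begin{lem}\label{lem:cusp}
We have $\theta(\BC)\subset\FC\otimes\Omega_Y$ and
$$2\ch_2(\BC/\AC)=n\Bigl(\alpha^2\e_\gamma+\alpha-\frac1{12}\Bigr).$$
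\end{lem}

\begin{proof}
By~\eqref{eq:dh}, \eqref{eq:z} and~\eqref{eq:omega}, the images of $dx$, $dy$ and $\omega$ in $\Omega_Y$ vanish respectively along $(\beta-1)Z$, $\beta Z$ and $\beta Z+\alpha(\Gamma+A)$. With~\eqref{eq:theta}, this gives the first assertion.

As $\Gamma$ and $Z$ have no common component, the map $\AC/\FC\to\AC'/\GC$ is injective, and its cokernel has length $\alpha\beta\,Z\cdot\Gamma=n\alpha\beta$. The sheaf $\AC'/\AC$ is an extension of this cokernel by $\GC/\FC$. Hence
$$2\ch_2(\AC'/\AC)=2n\alpha\beta+\bigl(\beta^2+(\beta-1)^2\bigr)Z^2=n\Bigl(3\alpha^2+\alpha-\frac1{12}\Bigr).$$
Next, $\BC/\AC'\simeq\OC_{\alpha A}(\beta Z+\alpha(\Gamma+A))$, and $A\cdot Z=A\cdot(\Gamma+A)=0$. So, by~\eqref{eq:a},
$$2\ch_2(\BC/\AC')=-\alpha^2A^2=n\alpha^2(\e_\gamma-3).$$
It remains to add the two contributions.
\end{proof}

\subsection{Gluing}
Above each singular point of $C$, replace $\FC_0$ by the sum of all the lattices $\BC_j$ and $\BC$ attached to its branches in \S\ref{sub:other} and \S\ref{sub:cusp}. This defines a torsion-free coherent sheaf $\FC'\supset\FC_0$ on $Y$, which is algebraic by GAGA. It coincides with $\FC_0$ outside the fibres of $\psi$ above the singular points.

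\begin{prop}\label{prop:chern}
The pair $(\FC',\theta)$ is a Higgs sheaf of rank $\rho$, with $c_1(\FC')\cdot H=n\alpha d$ and
$$\frac2n\ch_2(\FC')\ \ge\ \Bigl(\alpha-\frac1{12}\Bigr)\kappa+\alpha^2(d+d^*)-2\alpha bd^*.$$
\end{prop}

\begin{proof}
We have checked that $\theta(\FC')\subset\FC\otimes\Omega_Y$. Above a singular point, $\FC_0$ is the sum of the lattices $\AC_j$ and $\AC$, whose quotients by $\FC$ have disjoint supports. By Lemmas~\ref{lem:sum}, \ref{lem:other} and~\ref{lem:cusp},
$$\frac2n\ch_2(\FC'/\FC_0)\ \ge\ \alpha^2\sum_\gamma\e_\gamma+\Bigl(\alpha-\frac1{12}\Bigr)\kappa.$$
Exceptional curves have $H$-degree $0$, so the result follows from~\eqref{eq:self} and~\eqref{eq:f0}.
\end{proof}

\section{Proof of Proposition~\ref{prop:key}}\label{sec:stability}

\subsection{The semistable case}
Assume that $\FC'$ is $H$-semistable. As $H^2=n$, Lemma~\ref{lem:nef} and Proposition~\ref{prop:chern} give
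$$\Bigl(\alpha-\frac1{12}\Bigr)\kappa+\alpha^2d\ \le\ (2\alpha b-\alpha^2)\,d^*+\frac{\alpha^2d^2}{\rho}.$$
Since $2\alpha b>\alpha^2$ and $d^*\le c$, this implies~\eqref{eq:key}.

\subsection{The unstable case}
Assume now that $\FC'$ is not $H$-semistable. Then neither is its dual $\EC'$, which has slope $-n\alpha d/\rho$. Let $\WC'$ be the maximal destabilizing Higgs subsheaf of $\EC'$.

Degrees with respect to $H$ do not depend on what happens above the singular points of $C$. Away from these points, $\EC'$ consists of the sections of $\psi^*E$ whose pairing with $\omega^b$ vanishes along $D$. This description is invariant under the Galois group of $\varphi$. It is also invariant under the action of $\CM^\times$ defined by the grading of $E$, which only rescales the Higgs field. By uniqueness, the generic fibre of $\WC'$ is invariant under both groups. So it comes from a saturated subsheaf
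$$\WC=\bigoplus_{p=0}^b\WC_p(-b)\subset E,\qquad\text{with } T\cdot\WC_p\subset\WC_{p+1}\text{ for } p<b.$$

We claim that $\WC_b$ is tangent to $C$. Otherwise, the pairing with $\omega^b$ is non-zero on $\WC$ at a general point of $C$. Then $\WC'$ has degree $n(\deg\WC-\alpha d)$, and $\EC'/\WC'$ has slope $n\,\mu(E/\WC)$. The summands of $E$ are semistable of slopes $3p/2-b\ge -b$. Hence
$$\mu(E/\WC)\ \ge\ -b\ \ge\ -\alpha d/\rho,$$
which is impossible because $\WC'$ destabilizes $\EC'$.

The claim has two consequences. First, $\WC'$ has degree $n\deg\WC$, so that $\mu(\WC)>-\alpha d/\rho$. Second, every $\WC_p$ is tangent to $C$, as one sees by multiplying by a power of a vector transverse to $C$. Choose $p$ such that $\WC_p\ne 0$ and $\mu(\WC_p)-b>-\alpha d/\rho$, and let $\UC$ be the first step of the Harder--Narasimhan filtration of $\WC_p$. Then $\UC\subset\Srm^pT$ is saturated, semistable and tangent to $C$, and
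$$\df(\UC)\ <\ \frac b2+\frac{\alpha d}{\rho}\ \le\ \frac{3\alpha d}{2\rho}.$$
As $3\alpha b<\rho$, we have $2p\df(\UC)<d$. So the second alternative of Lemma~\ref{lem:webs} holds. Since $|d^*-d/2|\le c-d/2$, it gives
$$\kappa\ \le\ d\Bigl(\frac b2+\frac{\alpha d}{\rho}\Bigr)+b\Bigl(c-\frac d2\Bigr)=bc+\frac{\alpha d^2}{\rho}.$$
Finally, $\alpha(d+c)\le c\le bc$, and therefore
$$\Bigl(\alpha-\frac1{12}\Bigr)\kappa+\alpha^2(d+c)\ \le\ \alpha\kappa+\alpha bc\ \le\ 2\alpha bc+\frac{\alpha^2d^2}{\rho}.$$
This completes the proof of Proposition~\ref{prop:key}.\qed

\section{Examples and complements}

\begin{exemple}[Curves with many cusps and small class]\label{ex:horn}
Let $s\ge 2$ and $r\ge 4s$ be integers. Consider the covering of the $t$-line defined by
$$x^r=t^{-s}\prod_{j=1}^s(t-j),\qquad y^{rs}=\prod_{j=1}^s(t-j)^j.$$
It has degree $r^2s$. It is irreducible, because its local monodromies $(1,1)$ and $(1,2)$ at $t=1$ and $t=2$ generate $\ZM/r\times\ZM/rs$. Setting $\phi(t)=\sum_j j/(t-j)$, we have
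\begin{equation}\label{eq:horn}
r\,\frac{dx}{x}=\frac{\phi(t)}{t}\,dt\qquad\text{and}\qquad s\,\frac{dy}{y}=t\,\frac{dx}{x}.
\end{equation}
So $t=s\,(x/y)(dy/dx)$ lies in $\CM(x,y)$, and $(x,y)$ maps the covering birationally onto a plane curve $C$. We compute its invariants.

\begin{itemize}
\item[$\bullet$] The functions $x$ and $y$ have degrees $rs^2$ and $rs(s+1)/2$, and have no common pole. Hence $d=rs(3s+1)/2\le 2rs^2$.

\item[$\bullet$] The tangent line has coordinates $[t/x:-s/y:s-t]$, so $d^*\le r^2s+d$. The expression of $t$ above gives $r^2s\le d+d^*$. As $2d\le r^2s$, we get $d\le d^*\le\frac32r^2s$.

\item[$\bullet$] For $1\le j<s$, the function $\phi$ has a simple zero $t_0$ in the real interval $(j,j+1)$, and the covering is unramified there. By~\eqref{eq:horn}, the differentials of the local coordinates $\log x$ and $s\log y-t_0\log x$ vanish to orders exactly $1$ and $2$. So each point above $t_0$ is a cusp, and $\kappa\ge r^2s(s-1)$.
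\end{itemize}

It follows that $dd^*\le 3r^3s^3$ and $\kappa\ge r^2s^2/2$, whence
$$72\,\kappa^3\ge(dd^*)^2.$$
Given $d_0\le c_0\le d_0^2$, take $s$ of order $(d_0^2/c_0)^{1/3}$ and $r$ of order $(c_0^2/d_0)^{1/3}$. Then $d$ and $d^*$ are within bounded factors of $d_0$ and $c_0$. So Theorem~\ref{theo:main}(b) is optimal up to a constant in the whole range. Letting $r\to\infty$ for fixed $s$ shows that the exponent in Corollary~\ref{coro:limit} is optimal too.\finl
\end{exemple}

\begin{rema}[Comparison with Langer's inequality]\label{rem:langer}
Assume that $C$ has $\delta$ nodes, $\kappa$ cusps and no other singular point, so that $d^*=d(d-1)-2\delta-3\kappa$. For $b=1$ and $c=d^*$, inequality~\eqref{eq:key} becomes
$$3\delta\bigl(1-(1-\alpha)^2\bigr)+3\kappa\Bigl(\alpha+1-\frac{(5-6\alpha)^2}{24}\Bigr)\le(3\alpha-\alpha^2)d^2-3\alpha d.$$
This is~\cite[(11.1.1)]{Lan} for the pair $(\Pb,\alpha C)$. For $\delta=0$, the case $b=1$ of Corollary~\ref{coro:limit} gives back Langer's bound $k\le(125+\sqrt{73})/432$.

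For $0<k\le 1/9$, Pl\"ucker's and Langer's inequalities allow $u=0$, which Corollary~\ref{coro:limit} excludes. For $1/9<k\le 0.18$, the smallest value of $u$ which they allow is given by
$$1/k=9-33/\lambda+36/\lambda^2,\qquad\text{where }\lambda=k/u>8.3.$$
At such a point, the inequality $b=2$ reads $3\lambda^2-35\lambda+84\le 0$, and this is false for $\lambda\ge 8.3$. This proves statement~(b) of the introduction.\finl
\end{rema}

\begin{exemple}[Equal degree and class]
When $d=d^*$, Theorem~\ref{theo:main}(a) gives the following upper bounds for $\kappa$.
$$\begin{array}{|c|c|c|}
\hline
d=d^* & \text{Langer } (b=1) & \text{Higher inequality}\\
\hline
100 & 1\,416 & 1\,149\quad(b=2)\\
\hline
1\,000 & 114\,409 & 30\,075\quad(b=7)\\
\hline
\end{array}$$
These bounds apply in particular to self-dual curves.\finl
\end{exemple}

\begin{rema}[Two questions]
The dual of a general curve of degree $m\ge 3$ has $d=m(m-1)$, $d^*=m$ and $\kappa=3m(m-2)$. For $b=m-2$, these values give \emph{equality} in the formula of Theorem~\ref{theo:main}(a). They do not satisfy the assumption $d\le d^*$, and we do not know whether it can be removed. Nor do we know whether the exponent in Theorem~\ref{theo:main}(b) remains optimal for curves having only nodes and cusps.\finl
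\end{rema}

\end{document}
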